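\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\title{A short proof of the phase transition in the percolated permutahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collares, Doolittle and Erde proved that random subgraphs of the permutahedron have the same phase transition as the Erd\H{o}s--R\'enyi random graph, and they located the point at which these subgraphs become connected.

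We give a short and elementary proof of both results. All the estimates on the size of a single cluster come from one run of an ordinary graph search. Uniqueness of the giant component comes from two first moment bounds, which together force the expected number of large components to decay to one as the edge probability grows. The proof needs no projections onto faces, no enumeration of trees, no bound on the Cheeger constant and no union bound over partitions.
\end{abstract}
\maketitle

\section{Introduction}

Keep each edge of a graph $G$ with probability $p$, independently of the others, and call the result $G_p$. For $c>1$, let $\gamma(c)$ be the root in $(0,1)$ of
\begin{equation}\label{e:gamma}
  1-x=e^{-cx}.
\end{equation}
Erd\H{o}s and R\'enyi~\cite{ER60} discovered that, for $G=K_n$ and $p=\frac cn$, the components of $G_p$ change abruptly at $c=1$. If $c<1$, then whp\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.} they all have at most logarithmic order. If $c>1$, then whp there is exactly one exception, which holds a proportion $\gamma(c)+o(1)$ of the vertices. The same is true of the hypercube $Q^n$, by work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS82} and of Bollob\'as, Kohayakawa and {\L}uczak~\cite{BKL92}. Collares, Doolittle and Erde~\cite{CDE24} established this picture for the following graph.

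\begin{definition}
  For $i\in[n]$, let $\tau_i\in S_{n+1}$ be the transposition of $i$ and $i+1$. The \emph{permutahedron} $\Perm(n)$ has vertex set $S_{n+1}$, and the neighbours of a permutation $\pi$ are $\tau_1\pi,\dots,\tau_n\pi$.
\end{definition}

Thus $\tau_i\pi$ is obtained from $\pi$ by exchanging the values $i$ and $i+1$. Our aim is to give a simple proof of their main theorem.

\begin{theorem}[\cite{CDE24}]\label{t:perc}
  Fix $c>0$ and put $p=\frac cn$. The following statements hold whp.
  \begin{enumerate}[$(i)$]
  \item If $c<1$, then the maximum order of a component of $\Perm(n)_p$ is $\Theta(n\log n)$.
  \item If $c>1$, then one component of $\Perm(n)_p$ has order $(\gamma(c)+o(1))(n+1)!$, and the maximum order of the remaining components is $\Theta(n\log n)$.
  \end{enumerate}
\end{theorem}

Their second result, the analogue of a theorem of Erd\H{o}s and Spencer~\cite{ES79} for the hypercube, follows with little extra work.

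\begin{theorem}[\cite{CDE24}]\label{t:conn}
  Let $p=p(n)$ and put $\lambda=(n+1)!\,(1-p)^n$. The probability that $\Perm(n)_p$ is connected tends to $e^{-c}$ if $\lambda\to c\in[0,\infty)$, and tends to $0$ if $\lambda\to\infty$.
\end{theorem}

The proof of Theorem~\ref{t:perc} in~\cite{CDE24} grows clusters inside disjoint faces of the permutahedron by a `projection-first search'. It obtains the lower bounds of order $n\log n$ by counting subtrees, with the help of theorems on the height and maximum degree of a random tree, and it merges the large clusters using the spectral gap of $\Perm(n)$.

The simplest arguments of this kind that we know are those of Krivelevich~\cite{K23} for the hypercube and of Diskin and Krivelevich~\cite{DK1,DK2} for regular graphs with good expansion. They concern the giant component and the upper bound on the other components. They do not treat the permutahedron, whose Cheeger constant tends to zero, and it is asked in~\cite{DK1} whether it fits into a similar framework. Like~\cite{CDE24}, all three papers prove uniqueness by the sprinkling scheme of~\cite{AKS82}. The edges are exposed in two rounds. For each bipartition of the large components of the first round, a bound on the Cheeger constant yields many disjoint short paths between the two sides, and one takes a union bound over the bipartitions. A further argument is then needed to show that the second round does not build a new large component out of small ones.

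We replace this scheme by a calculation of expectations. Let $z(p)$ be the expected number of large components, and let $m(p)$ be the expected number of edges of $\Perm(n)$ that join two different large components. Up to negligible errors, we show throughout the supercritical range that
\[
  z'(p)\le -m(p)\qquad\text{and}\qquad m(p)\ge n^3\bigl(z(p)-1\bigr).
\]
The first inequality is Russo's formula, and the second is a union bound along a shortest path. Hence $z-1$ decays at rate $n^3$, and an increase of order $\frac1n$ in $p$ takes it from at most $(n+1)!$ to $o(1)$. The lower bounds of order $n\log n$ also become easy: we prescribe a pattern of answers that forces a graph search to stop at exactly $k$ vertices.

As far as we know, this differential inequality and this proof of the lower bounds are new, but several ingredients are not. The use of Harper's inequality to exclude components of intermediate order goes back to~\cite{BKL92}, and the idea that large components come close to every vertex goes back to~\cite{AKS82}. Obtaining both facts from a search started at a set of vertices is taken from~\cite{DK1,DK2}, and the Azuma--Hoeffding inequality is used much as in~\cite{K23,CDE24}. Edges between distinct large clusters are central to the work of Aizenman, Kesten and Newman~\cite{AKN87}, and we produce such edges by a surgery argument used by Hutchcroft~\cite{H20}. The union bound along a path is a probabilistic form of the usual proof that vertex-transitive graphs of small diameter expand~\cite{BS92}. Finally, the differential inequality can be seen as a continuous counterpart of the repeated sprinkling in~\cite{BT17,CMT21}, which cuts the number of clusters by a constant factor in each round.

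Section~\ref{s:prelim} contains the two facts about the permutahedron that we need, together with some textbook tools. Section~\ref{s:search} analyses the graph search. Theorems~\ref{t:perc} and~\ref{t:conn} are proved in Sections~\ref{s:perc} and~\ref{s:conn}, and Section~\ref{s:discuss} comments on other host graphs.

\section{Preliminaries}\label{s:prelim}

From now on $G=(V,E)$ is $\Perm(n)$ and $N=(n+1)!$, so that $\log N=(1+o(1))n\log n$. We assume that $n$ is sufficiently large. In Sections~\ref{s:search} and~\ref{s:perc}, implicit constants depend only on $c$, and in particular not on $p$. For $S\subseteq V$, we write $e(S)$ for the number of edges of $G$ inside $S$, and $\partial(S)$ for the set of edges of $G$ with exactly one end in $S$. The set of vertices at distance at most two from $v$ in $G$ is $B(v)$.

\subsection{Properties of the permutahedron}

\begin{lemma}\label{l:basic}
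  The graph $G$ is $n$-regular and vertex-transitive, its diameter is at most $n^2$, and $\binom n2\le|B(v)|\le2n^2$ for every $v\in V$.
\end{lemma}
\begin{proof}
  Right multiplication by any permutation is an automorphism. Bubble sort writes any permutation as a product of at most $\binom{n+1}2\le n^2$ of the $\tau_i$. The products $\tau_i\tau_j$ with $i<j$ are distinct, since the least and greatest points moved by $\tau_i\tau_j$ are $i$ and $j+1$. Finally, $|B(v)|\le1+n+n(n-1)$.
\end{proof}

The next lemma is Harper's inequality~\cite{H64}, which was observed in~\cite{CDE24} to hold for $G$. The usual induction proves it directly.

\begin{lemma}\label{l:harper}
  Every non-empty $S\subseteq V$ satisfies $|\partial(S)|\ge|S|(n-\log_2|S|)$.
\end{lemma}
\begin{proof}
  Put $s=|S|$. As $|\partial(S)|=ns-2e(S)$, it suffices to show that $2e(S)\le s\log_2s$, which is clear for $s=1$. If $s\ge2$, there are positions $a,b$ such that $\pi(a)<\pi(b)$ holds for some but not all $\pi\in S$. This splits $S$ into two parts, of sizes $1\le s_1\le s_2$. An edge $\{\pi,\tau_i\pi\}$ can join the parts only if $\{\pi(a),\pi(b)\}=\{i,i+1\}$, so the edges between them form a matching. By induction,
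  \[
    2e(S)\le s_1\log_2s_1+s_2\log_2s_2+2s_1\le s\log_2s.
  \]
  The last step uses $\log_2(s/s_1)\ge1$ and $\log_2(s/s_2)=\log_2(1+s_1/s_2)\ge s_1/s_2$.
\end{proof}

\subsection{Auxiliary lemmas}

We use the Chernoff bound~\cite[Theorem 2.1]{JLR00} and the Azuma--Hoeffding inequality~\cite[Chapter 7]{AS16} in the following forms. Note that $ae^{1-a}<1$ for $a\ne1$, and that $ae^{1-a}$ is decreasing for $a\ge1$.

\begin{lemma}\label{l:chernoff}
  Let $X$ be binomial with mean $ak$, where $a,k>0$. If $a<1$, then $\PP(X\ge k)\le(ae^{1-a})^k$. If $a>1$, then $\PP(X\le k)\le(ae^{1-a})^k$.
\end{lemma}

\begin{lemma}\label{l:azuma}
  Let $X$ be a function of $G_p$ that changes by at most $L$ when one edge is added or deleted. Then $\PP(|X-\EE X|\ge t)\le2\exp\bigl(-t^2/(2L^2|E|)\bigr)$ for all $t\ge0$.
\end{lemma}

Throughout, $\xi_1,\xi_2,\dots$ are independent Bernoulli$(p)$ bits, and $Y_t=\xi_1+\dots+\xi_t$.

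\begin{lemma}\label{l:branching}
  If $\ell\to\infty$ and $\ell p\to c>1$, then $\PP(Y_{k\ell}\ge k\text{ for all }k\ge1)\to\gamma(c)$.
\end{lemma}

Indeed, this event is the survival of the $\Bin(\ell,p)$ Galton--Watson process whose $k$th individual has $Y_{k\ell}-Y_{(k-1)\ell}$ children. Its probability is the positive root of $1-x=(1-px)^\ell$ (see~\cite{AN72}), which converges to the positive root of~\eqref{e:gamma}.

Lastly, we need Russo's formula (see~\cite[Theorem 2.32]{G99}).

\begin{lemma}\label{l:russo}
  For every real function $f$ on the spanning subgraphs of $G$ and every $p\in(0,1)$,
  \[
    (1-p)\frac{\mathrm d}{\mathrm dp}\EE f(G_p)=\sum_{e\in E}\EE\bigl[f(G_p+e)-f(G_p)\bigr].
  \]
\end{lemma}
\begin{proof}
  Give each edge its own probability. The partial derivative with respect to that of $e$ is the mean of $f(G_p+e)-f(G_p-e)$. This difference is independent of whether $e\in G_p$, and multiplying it by the indicator of $e\notin G_p$ gives $f(G_p+e)-f(G_p)$.
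\end{proof}

\section{Exploring clusters}\label{s:search}

For $S\subseteq V$, let $C(S)$ be the union of the vertex sets of the components of $G_p$ that meet $S$, and write $C(v)=C(\{v\})$. We fix
\[
  r=n^{16}\qquad\text{and}\qquad d=n-\lceil\sqrt n\,\rceil,
\]
and call a component \emph{large} if it has order at least $r$. By Lemma~\ref{l:harper}, every set of $k\le r^2$ vertices has at least $kd$ boundary edges.

\subsection{The algorithm}

Given a non-empty $S\subseteq V$, start with $R=S$. While $\partial(R)$ contains an edge that has not been queried, query the first such edge in some fixed order, and if it lies in $G_p$, add its other end to $R$. The search stops with $R=C(S)$. No edge is queried twice, so we may take the successive answers to be $\xi_1,\xi_2,\dots$, the bits left over being unused.

\begin{lemma}\label{l:coupling}
  Under this coupling, the following hold for every integer $k\ge1$.
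  \begin{enumerate}[$(i)$]
  \item If $|C(S)|=k\le r^2$, then $Y_{kd}<k$.
  \item If $S=\{v\}$ and $|C(v)|>k$, then $Y_{kn}\ge k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In $(i)$, the search queries all of the at least $kd$ edges of $\partial(C(S))$, and it receives only $k-|S|$ positive answers in total. In $(ii)$, every edge queried up to and including the $k$th positive answer meets one of the first $k$ vertices of $R$, and there are at most $kn$ such edges.
\end{proof}

\subsection{Cluster sizes}

\begin{lemma}\label{l:sizes}
  For each positive constant $c\ne1$ there are $\delta,b>0$ such that the following hold for every $v\in V$, every non-empty $S\subseteq V$ and every integer $1\le k\le r^2$.
  \begin{enumerate}[$(i)$]
  \item If $c<1$ and $p=\frac cn$, then $\PP(|C(v)|>k)\le e^{-\delta k}$.
  \item If $c>1$ and $p\ge\frac cn$, then $\PP(|C(S)|=k)\le e^{-\delta k}$.
  \item If $p=\frac cn$, then $\PP(|C(v)|=k)\ge e^{-bk}$.
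  \item If $c>1$ and $p=\frac cn$, then $\PP(|C(v)|\ge r)=\gamma(c)+o(1)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts $(i)$ and $(ii)$ follow at once from Lemmas~\ref{l:coupling} and~\ref{l:chernoff}, since $np=c<1$ in the first case and $dp\ge\frac{1+c}2>1$ in the second.

  For $(iii)$, suppose that each of the first $k-1$ blocks of $d$ consecutive bits contains exactly one $1$, and that there are no other $1$s among the first $kn$ bits. Then $Y_{jd}=j$ for all $j<k$, and $Y_{kn}=k-1$. By Lemma~\ref{l:coupling}, these give $|C(v)|\ge k$ and $|C(v)|\le k$, respectively. The pattern has probability $(dp)^{k-1}(1-p)^{kn-k+1}$. This is at least $e^{-bk}$ for a suitable $b$, because $dp\to c$ and $(1-p)^n\to e^{-c}$.

  For $(iv)$, Lemma~\ref{l:coupling} gives
  \[
    \PP(Y_{jd}\ge j\text{ for all }j)\le\PP(|C(v)|\ge r)\le\PP(Y_{jn}\ge j\text{ for all }j)+\sum_{j\ge r}\PP(Y_{jn}<j).
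  \]
  The sum is $o(1)$ by Lemma~\ref{l:chernoff}, and the two outer probabilities tend to $\gamma(c)$ by Lemma~\ref{l:branching}.
\end{proof}

Let $\cD$ be the event that $B(v)$ meets a large component for every $v\in V$.

\begin{lemma}\label{l:dense}
  If $c>1$ is constant and $p\ge\frac cn$, then $\PP(\cD^{\mathsf c})\le e^{-\Omega(n^2)}$.
\end{lemma}
\begin{proof}
  If $B(v)$ meets no large component, then $\binom n2\le|C(B(v))|\le2n^2r\le r^2$. By Lemma~\ref{l:sizes}\,$(ii)$, the probability that this happens for some $v$ is at most $N\sum_{k\ge\binom n2}e^{-\delta k}=e^{-\Omega(n^2)}$.
\end{proof}

\section{The percolation threshold}\label{s:perc}

The one substantial step that remains is the following.

\begin{lemma}\label{l:unique}
  If $c>1$ is constant and $\frac cn\le p<1$, then whp $G_p$ has exactly one large component.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:perc} assuming Lemma~\ref{l:unique}]
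  Let $X_k$ be the number of components of order $k$, so that $k\,\EE X_k=N\,\PP(|C(v)|=k)$. One edge changes $X_k$ by at most $2$, and $|E|=nN/2$. Hence, by Lemma~\ref{l:azuma} and a union bound, whp
  \begin{equation}\label{e:conc}
    |X_k-\EE X_k|\le N^{2/3}\qquad\text{for all }k<r.
  \end{equation}
  Take $\delta$ and $b$ from Lemma~\ref{l:sizes}, and put $k_0=\lfloor\frac1{4b}\log N\rfloor$ and $k_1=\lceil\frac2\delta\log N\rceil$. Both are $\Theta(n\log n)$. By Lemma~\ref{l:sizes}\,$(iii)$ we have $\EE X_{k_0}\ge N^{3/4}/k_0>N^{2/3}$, so in both regimes whp some component has order exactly $k_0$.

  If $c<1$, then by Lemma~\ref{l:sizes}\,$(i)$ the probability that some component has order greater than $k_1$ is at most $Ne^{-\delta k_1}\le1/N$. This proves $(i)$.

  If $c>1$, then by Lemma~\ref{l:sizes}\,$(ii)$ the probability that some component has order in $[k_1,r)$ is at most $N\sum_{k\ge k_1}e^{-\delta k}=O(1/N)$. By Lemma~\ref{l:unique}, whp there is a single large component, and by~\eqref{e:conc} and Lemma~\ref{l:sizes}\,$(iv)$ its order is
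  \[
    N-\sum_{k<r}kX_k=N\,\PP(|C(v)|\ge r)+O(r^2N^{2/3})=(\gamma(c)+o(1))N.
  \]
  This proves $(ii)$.
\end{proof}

We turn to Lemma~\ref{l:unique}. Let $Z$ be the number of large components of $G_p$, and let $\cA(x,y)$ be the event that $x$ and $y$ lie in two different large components. Put
\[
  z(p)=\EE Z\qquad\text{and}\qquad m(p)=\sum_{xy\in E}\PP(\cA(x,y)).
\]
The next two lemmas are the inequalities described in the introduction.

\begin{lemma}\label{l:derivative}
  If $c>1$ is constant and $\frac cn\le p<1$, then $(1-p)z'(p)\le-m(p)+e^{-\Omega(n^2)}$.
\end{lemma}

\begin{lemma}\label{l:contacts}
  If $c>1$ is constant and $\frac cn\le p<1$, then $z(p)-1\le n^{-3}m(p)+e^{-\Omega(n^2)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:unique} assuming Lemmas~\ref{l:derivative} and~\ref{l:contacts}]
  Put $p_0=\frac{1+c}{2n}$, and apply both lemmas with $\frac{1+c}2$ in place of $c$. They give an $\eta=e^{-\Omega(n^2)}$, independent of $q$, such that
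  \[
    (1-q)z'(q)\le-n^3\bigl(z(q)-1-\eta\bigr)\qquad\text{for all }q\in[p_0,1).
  \]
  In other words, $(z(q)-1-\eta)(1-q)^{-n^3}$ is non-increasing on $[p_0,1)$. Since $z(p_0)\le N$,
  \[
    z(p)-1-\eta\le N\Bigl(\frac{1-p}{1-p_0}\Bigr)^{n^3}\le Ne^{-n^3(p-p_0)}\le Ne^{-(c-1)n^2/2}=o(1).
  \]
  Moreover, $Z\ge1$ on $\cD$. Therefore, by Lemma~\ref{l:dense},
  \[
    \PP(Z\ne1)\le\EE|Z-1|=z(p)-1+2\,\PP(Z=0)=o(1).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:derivative}]
  Adding an edge $xy$ to $G_p$ lowers $Z$ by one if $\cA(x,y)$ holds. It raises $Z$ by one if it unites two components, neither of them large, into a large one, and in that case $x$ or $y$ lies in a component with order in $[r/2,r)$. Otherwise $Z$ is unchanged. By Lemma~\ref{l:russo} and Lemma~\ref{l:sizes}\,$(ii)$,
  \[
    (1-p)z'(p)\le-m(p)+nN\sum_{k\ge r/2}e^{-\delta k}\le-m(p)+e^{-\Omega(n^2)}.\qedhere
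  \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:contacts}]
  Write $\mu=2m(p)/N$. By vertex-transitivity, the sum of $\PP(\cA(x,y))$ over the neighbours $y$ of any given vertex $x$ equals $\mu$. In particular, $\PP(\cA(x,y))\le\mu$ for every edge $xy\in E$. We extend this bound first to nearby pairs and then to all pairs.

  Let $u$ and $w$ be joined in $G$ by a path with edges $e_1,\dots,e_\ell$, where $\ell\le5$, and put $H_i=G_p+\{e_1,\dots,e_i\}$. Suppose that $\cA(u,w)$ holds, and let $i\ge1$ be least such that $u$ and $w$ are connected in $H_i$. Then $e_i$ joins two different large components of $H_{i-1}$, namely those of $u$ and $w$. For each fixed $i$, the graph $H_{i-1}$ is distributed as $G_p$ conditioned on containing $e_1,\dots,e_{i-1}$, an event of probability at least $p^4\ge n^{-4}$. So the probability that $e_i$ joins two different large components of $H_{i-1}$ is at most $n^4\mu$. Summing over $i$, we get
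  \begin{equation}\label{e:near}
    \PP(\cA(u,w))\le5n^4\mu\qquad\text{whenever $u$ and $w$ are at distance at most five.}
  \end{equation}

  Now let $x,y\in V$ be arbitrary, and fix a path $x=v_0,v_1,\dots,v_t=y$ in $G$ with $t\le n^2$. On $\cA(x,y)\cap\cD$ we can choose vertices $w_i\in B(v_i)$ in large components, with $w_0=x$ and $w_t=y$. Then $\cA(w_{i-1},w_i)$ holds for some $i$. There are at most $n^2(2n^2)^2$ possibilities for the pair $(w_{i-1},w_i)$, each at distance at most five, and so~\eqref{e:near} gives
  \begin{equation}\label{e:far}
    \PP(\cA(x,y)\cap\cD)\le20n^{10}\mu.
  \end{equation}

  Finally, we count the ordered pairs $(x,y)$ for which $\cA(x,y)$ holds. On $\cD$, the balls $B(x)$ centred in large components cover $V$, so at least $N/(2n^2)$ vertices $x$ lie in large components. Each of these forms such a pair with at least $r(Z-1)$ vertices $y$. Summing~\eqref{e:far} over all pairs, we obtain
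  \[
    \frac{Nr}{2n^2}\,\EE\bigl[(Z-1)\mathbf 1_{\cD}\bigr]\le20n^{10}N^2\mu=40n^{10}N\,m(p).
  \]
  As $r=n^{16}$, this says that $\EE[(Z-1)\mathbf 1_{\cD}]\le80n^{-4}m(p)\le n^{-3}m(p)$. The event $\cD^{\mathsf c}$ contributes at most $N\,\PP(\cD^{\mathsf c})\le e^{-\Omega(n^2)}$ to $\EE[Z-1]$, by Lemma~\ref{l:dense}.
\end{proof}

This completes the proof of Theorem~\ref{t:perc}.

\section{The connectivity threshold}\label{s:conn}

As in~\cite{CDE24}, we reduce connectivity to the absence of isolated vertices.

\begin{proof}[Proof of Theorem~\ref{t:conn}]
  The probability of being connected is increasing in $p$, and $\lambda$ is decreasing in $p$. So it suffices to treat $\lambda\to c\in(0,\infty)$, since the other two cases follow by letting $c\to0$ and $c\to\infty$. Then $q:=1-p=(\lambda/N)^{1/n}=\Theta(1/n)$. In particular $p\ge\frac2n$, and whp there is exactly one large component by Lemma~\ref{l:unique}.

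  If $|C(v)|=k<r$, then by Lemma~\ref{l:coupling}\,$(i)$ at least $k(d-1)$ of the first $kd$ bits are $0$. This has probability at most $(2^dq^{d-1})^k\le N^{-2k/3}$, because $2^dq^{d-1}=N^{-1+o(1)}$. Summing over $v\in V$ and $k\ge2$ shows that whp no component has order in $[2,r)$. Thus $G_p$ is connected with probability $\PP(X_1=0)+o(1)$, where $X_1$ counts the isolated vertices.

  Fix $j\ge1$. A set $S$ of $j$ vertices consists of isolated vertices with probability $q^{jn-e(S)}$, and only $O(nN^{j-1})$ such sets have $e(S)>0$. Hence the $j$th factorial moment of $X_1$ is
  \[
    (1+o(1))N^jq^{jn}+O\bigl(nN^{j-1}q^{jn-j^2}\bigr)=\lambda^j\bigl(1+o(1)+O(n^{1+j^2}/N)\bigr)\to c^j.
  \]
  By the method of moments~\cite[Section 6.1]{JLR00}, $X_1$ converges in distribution to a Poisson variable of mean $c$, and so $\PP(X_1=0)\to e^{-c}$.
\end{proof}

\section{Discussion}\label{s:discuss}

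The proof of Theorem~\ref{t:perc} uses only Lemmas~\ref{l:basic} and~\ref{l:harper}, the bound $N\ge2^n$ (which is Lemma~\ref{l:harper} with $S=V$) and the bound $\log N=o(n^2)$. The theorem therefore holds for any sequence of $N$-vertex graphs with these properties, with $N$ in place of $(n+1)!$ and $\log N$ in place of $n\log n$. For example, the same text proves the corresponding theorem of~\cite{AKS82,BKL92} for the hypercube.

Symmetry enters the uniqueness argument only once, in the proof of Lemma~\ref{l:contacts}, where $\PP(\cA(x,y))$ for a single edge is bounded in terms of its sum over all edges. It would be interesting to know whether a geometric hypothesis can take its place. The following is a concrete case of the problems on zonotopes and simple polytopes raised in~\cite{CDE24}.

\begin{question}
  Let $H$ be the graph of a simple $n$-dimensional zonotope with at most $n^2$ generators, and let $c>1$ be constant. Is it true that whp all components of $H_{c/n}$ but one have order $O(\log|V(H)|)$?
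\end{question}

\end{document}
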